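\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the multiplicity bounds in low codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore, Nagel, and R\"omer sharpened the multiplicity bounds of Herzog,
Huneke, and Srinivasan for Cohen-Macaulay algebras of codimension two and for
Gorenstein algebras of codimension three. We give a short proof of their
theorems. Pairing generators with syzygies in order of degree writes the
multiplicity as a sum with positive weights, and the bounds follow term by
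term. The argument needs no induction, no liaison, and no structure theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be any field, give $R=K[x_1,\dots,x_n]$ the standard grading, and let
$I\subset R$ be a graded ideal of codimension $c$ such that $R/I$ is
Cohen-Macaulay. Write $e(R/I)$ for the multiplicity and
$\beta_{i,j}=\dim_K\Tor_i^R(R/I,K)_j$ for the graded Betti numbers of $R/I$.
For $1\le i\le c$ put
\[
m_i=\min\{j:\beta_{i,j}\neq0\},\qquad M_i=\max\{j:\beta_{i,j}\neq0\}.
\]
The minimal free resolution of $R/I$ is called \emph{pure} if $m_i=M_i$ for
every $i$. Motivated by the formula of Huneke and Miller \cite{HM} for pure
resolutions, Herzog, Huneke, and Srinivasan conjectured that
\begin{equation}\label{eq-conj}
\frac{m_1\cdots m_c}{c!}\le e(R/I)\le\frac{M_1\cdots M_c}{c!}.
\end{equation}

Herzog and Srinivasan \cite{HS} proved \eqref{eq-conj} in codimension two, and
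they proved the upper bound for Gorenstein algebras of codimension three.
Migliore, Nagel, and R\"omer \cite{MNR} supplied the missing lower bound and
improved all four inequalities by explicit correction terms. The conjecture was
later settled in every codimension by Eisenbud and Schreyer \cite{ES}, who
established the decomposition of Betti tables predicted by Boij and S\"oderberg
\cite{BS}. The correction terms of \cite{MNR} go beyond \eqref{eq-conj}, and
they have been applied, for example, to almost complete intersections \cite{SS}.

The purpose of this note is to reprove the theorems of \cite{MNR} in a simpler
way. The first one concerns codimension two.

\begin{theorem}[{\cite[Theorem 1.2]{MNR}}]\label{thm-2}
If $R/I$ is Cohen-Macaulay of codimension two, then
\begin{enumerate}
\item $e(R/I)\ge\frac12m_1m_2+\frac12(M_2-M_1)(M_2-m_2+M_1-m_1)$;
\item $e(R/I)\le\frac12M_1M_2-\frac12(m_2-m_1)(M_2-m_2+M_1-m_1)$.
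\end{enumerate}
\end{theorem}

The second and harder one concerns codimension three.

\begin{theorem}[{\cite[Theorem 1.4]{MNR}}]\label{thm-3}
If $R/I$ is Gorenstein of codimension three, then
\begin{enumerate}
\item $e(R/I)\ge\frac16m_1m_2m_3+\frac16(M_3-M_2)^2(M_2-m_2+M_1-m_1)$;
\item $e(R/I)\le\frac16M_1M_2M_3-\frac1{12}M_3(M_2-m_2+M_1-m_1)$.
\end{enumerate}
\end{theorem}

The correction terms determine the extremal cases of \eqref{eq-conj}.

\begin{corollary}[{\cite[Corollaries 1.3 and 1.5]{MNR}}]\label{cor}
In the situation of either theorem, each of the two inequalities in
\eqref{eq-conj} is an equality if and only if the resolution of $R/I$ is pure.
\end{corollary}

The proof of Theorem \ref{thm-3} in \cite{MNR} starts from the
Buchsbaum-Eisenbud structure theorem \cite{BE}. It realizes the Betti numbers by
a sum of linked ideals, computes the genus of a basic double link, and then
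runs a long induction for each bound. We know of no other proof of part (a).
Part (b) also follows from a stronger bound that El Khoury, Kummini, and
Srinivasan \cite{EKS} obtained from Boij-S\"oderberg theory. The refinement of
\eqref{eq-conj} in \cite{MNZ} uses Theorem \ref{thm-3} as an input.

Our method is to pair the $i$-th syzygy with the $(i+1)$-st generator, both
counted in order of degree. A rank count shows that the syzygy has the larger
degree. The differences of degrees are then positive weights whose sum is known,
and the Hilbert series expresses the multiplicity as a weighted sum over the
pairs. It remains to estimate a single summand. Apart from the Hilbert series,
the only fact we quote is the self-duality of Gorenstein resolutions.
Section \ref{sec-2} treats codimension two and Section \ref{sec-3} treats
codimension three.

The ingredients are classical. The equations \eqref{eq-PS} are due to Peskine
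and Szpiro \cite{PS}. The positivity of the weights is known as the Gaeta
conditions; see \cite{HTV} for codimension two and Diesel \cite{D} for
codimension three. The closest earlier work is \cite{HS}. Its codimension two
computation, refined in the first proof of Theorem \ref{thm-2} in \cite{MNR},
uses the same differences of degrees as we do. It also contains the formula
$6e(R/I)=\sum_ia_i(m_3-a_i)(m_3-2a_i)$ for a Gorenstein ideal of codimension
three with generators of degrees $a_i$. Our contribution is to regroup such
formulas as \eqref{eq-2-low}, \eqref{eq-2-up}, and \eqref{eq-key}, from which
the bounds can be read off.

As a by-product, we extend a lower bound of Srinivasan \cite{S} to all
Gorenstein algebras of codimension three (Proposition \ref{prop}). We also give
a negative answer to a question in \cite{MNR} about her upper bound
(Remark \ref{rem}).

\section{Cohen-Macaulay algebras of codimension two}\label{sec-2}

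We begin with two facts that hold in any codimension $c\ge2$. From now on we
write $e=e(R/I)$.

The numerator of the Hilbert series of $R/I$ is
$\sum_{i,j}(-1)^i\beta_{i,j}z^j=(1-z)^ch(z)$, where $h$ is a polynomial with
$h(1)=e$ (see \cite[Section 4.1]{BH}). Applying $(z\frac{d}{dz})^k$ and setting
$z=1$ gives
\begin{equation}\label{eq-PS}
\sum_{i,j}(-1)^i\beta_{i,j}\,j^k=
\begin{cases}
0&\text{if }0\le k<c,\\
(-1)^c\,c!\,e&\text{if }k=c.
\end{cases}
\end{equation}

Next, write the beginning of the minimal graded free resolution of $I$ as
\[
\bigoplus_{i=1}^{\ell}R(-b_i)\stackrel{\varphi}{\longrightarrow}
\bigoplus_{i=0}^{r}R(-a_i)\longrightarrow I\longrightarrow0,
\]
where $a_0\le\dots\le a_r$ and $b_1\le\dots\le b_\ell$. Thus $m_1=a_0$,
$M_1=a_r$, $m_2=b_1$, and $M_2=b_\ell$. Counting ranks gives $\ell\ge r\ge1$.

\begin{lemma}\label{lem}
If the first $r$ columns of $\varphi$ are linearly independent over $R$, then
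\[
w_i:=b_i-a_i>0\qquad\text{for }i=1,\dots,r.
\]
\end{lemma}

\begin{proof}
Suppose that $b_i\le a_i$. By minimality, the nonzero entries of $\varphi$ have
positive degree. Hence the first $i$ columns vanish in the rows $i,\dots,r$, so
they are relations among the $i$ generators numbered $0,\dots,i-1$. These
relations form the kernel of a nonzero map $R^i\to R$, which has rank $i-1$. It
cannot contain $i$ independent elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Here $\varphi$ is injective, so $\ell=r$ and Lemma \ref{lem} applies. For
$k=1,2$, the equations \eqref{eq-PS} read
\[
\sum_{i=1}^rb_i=\sum_{i=0}^ra_i,\qquad
2e=\sum_{i=1}^rb_i^2-\sum_{i=0}^ra_i^2.
\]

(a) Pair $b_i$ with $a_i$, leaving out $a_0=m_1$. The equations become
$\sum w_i=m_1$ and $2e=\sum w_i(b_i+a_i)-m_1^2$. Therefore
\begin{equation}\label{eq-2-low}
2e-m_1m_2=\sum_{i=1}^rw_i\,(b_i-m_2+a_i-m_1).
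\end{equation}
All summands are nonnegative, and the last one is
$(M_2-M_1)(M_2-m_2+M_1-m_1)$.

(b) Pair $b_i$ with $a_{i-1}$, leaving out $a_r=M_1$, and put
$w_i'=b_i-a_{i-1}\ge w_i>0$. Now $\sum w_i'=M_1$ and
$2e=\sum w_i'(b_i+a_{i-1})-M_1^2$. Therefore
\begin{equation}\label{eq-2-up}
M_1M_2-2e=\sum_{i=1}^rw_i'\,(M_2-b_i+M_1-a_{i-1}).
\end{equation}
All summands are nonnegative, and the first one is
$(m_2-m_1)(M_2-m_2+M_1-m_1)$.
\end{proof}

\section{Gorenstein algebras of codimension three}\label{sec-3}

Let $R/I$ be Gorenstein of codimension three, and keep the notation of
Section \ref{sec-2}. The minimal free resolution of $R/I$ ends with $R(-s)$,
where $s=m_3=M_3$. Its $R$-dual is a minimal free resolution of
$\Ext^3_R(R/I,R)\cong(R/I)(s)$ (see \cite[Sections 3.3 and 3.6]{BH}). So
$\ell=r+1$, the resolution has the form
\[
0\to R(-s)\stackrel{\psi}{\longrightarrow}\bigoplus_{i=1}^{r+1}R(-b_i)
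\stackrel{\varphi}{\longrightarrow}\bigoplus_{i=0}^{r}R(-a_i)\to R\to R/I\to0
\]
with $b_i=s-a_{r+1-i}$, and the entries of $\psi$ minimally generate $I$.

In particular, no entry of $\psi$ is zero. Every relation among the columns of
$\varphi$ is a multiple of $\psi$, so a nontrivial relation involves all $r+1$
columns. Thus Lemma \ref{lem} applies, and $w_1,\dots,w_r$ are positive.

We have $M_2=s-m_1$ and $m_2=s-M_1$. Set
\[
\delta=M_1-m_1=M_2-m_2,\qquad d=M_2-m_1=s-2m_1.
\]

\begin{proof}[Proof of Theorem \ref{thm-3}]
We measure degrees from the center of symmetry $s/2$. For $i=1,\dots,r$ put
$u_i=s-2a_i$ and $v_i=2b_i-s$. Since $m_1\le a_i\le M_1$ and
$m_2\le b_i\le M_2$, we have
\begin{equation}\label{eq-range}
d-2\delta\le u_i,v_i\le d,\qquad u_i+v_i=2w_i>0.
\end{equation}
The unpaired degrees $a_0$ and $b_{r+1}$ satisfy $s-2a_0=2b_{r+1}-s=d$.

By linearity, \eqref{eq-PS} shows that
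$\sum(-1)^i\beta_{i,j}(s-2j)^k$ equals $0$ for $k=1$ and $48e$ for $k=3$. For odd
$k$ this sum is $2s^k-2d^k-\sum(u_i^k+v_i^k)$. The case $k=1$ gives
\begin{equation}\label{eq-sum}
\sum_{i=1}^rw_i=s-d=2m_1.
\end{equation}
In the case $k=3$ we factor $u_i^3+v_i^3=2w_iq_i$, where
$q_i=u_i^2-u_iv_i+v_i^2$, and obtain $24e=s^3-d^3-\sum w_iq_i$. Subtracting
$4m_1M_2M_3=(s-d)(s+d)s=s^3-sd^2$ and using \eqref{eq-sum}, we get
\begin{equation}\label{eq-key}
24e-4m_1M_2M_3=\sum_{i=1}^rw_i\,(d^2-q_i).
\end{equation}

To estimate one summand, let $u$ be the larger and $v$ the smaller of
$u_i,v_i$. By \eqref{eq-range} we have $|v|\le u\le d$ and
$0\le u-v\le d-v\le2\delta$. Hence
\begin{align}
q_i&=u^2-v(u-v)\le d^2+2d\delta,\label{eq-q}\\
q_i&=v^2+u(u-v)\ge v^2=d^2-(d+v)(d-v)\ge d^2-4d\delta.\notag
\end{align}
The weights in \eqref{eq-key} are positive and add up to $2m_1$, so
\[
m_1M_2M_3-m_1d\delta\ \le\ 6e\ \le\ m_1M_2M_3+2m_1d\delta.
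\]

(a) Since $M_2=m_2+\delta$, the left-hand side equals
\[
m_1m_2m_3+m_1(s-d)\delta=m_1m_2m_3+2m_1^2\delta.
\]
This is the asserted bound, because $m_1=M_3-M_2$ and
$2\delta=M_2-m_2+M_1-m_1$.

(b) Since $m_1=M_1-\delta$, $d>0$, and $2m_1\le s$, the right-hand side is at
most
\[
M_1M_2M_3-M_2s\delta+sd\delta=M_1M_2M_3-m_1M_3\delta\le M_1M_2M_3-M_3\delta.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In Theorems \ref{thm-2} and \ref{thm-3}, each correction term is a positive
multiple of $M_2-m_2+M_1-m_1$. Indeed, $M_2-M_1=w_r$ and $m_2-m_1=w_1'$ in
codimension two, while $M_3-M_2=m_1$ in codimension three. So equality on either
side of \eqref{eq-conj} forces the resolution to be pure. Conversely, for a pure
resolution the two sides of \eqref{eq-conj} coincide.
\end{proof}

The resolution of $R/I$ is called \emph{quasi-pure} if $M_1\le m_2$. Under this
hypothesis Srinivasan \cite{S} showed that
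\begin{equation}\label{eq-S}
\tfrac16m_1M_2M_3\le e\le\tfrac16M_1m_2m_3.
\end{equation}
The lower bound fails in general, and \cite{EKS} raises the problem of finding a
substitute. In codimension three the proof above provides one.

\begin{proposition}\label{prop}
If $R/I$ is Gorenstein of codimension three, then
\[
e(R/I)\ge\tfrac16m_1M_2M_3-\tfrac16m_1(M_1-m_1)\max\{0,\,M_1-m_2\}.
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=\max\{0,M_1-m_2\}$. In \eqref{eq-q} we have
$-v\le2\delta-d=M_1-m_2\le\varepsilon$, so $q_i\le d^2+2\varepsilon\delta$. Now
apply \eqref{eq-key} and \eqref{eq-sum}.
\end{proof}

Since $\varepsilon\le d$, this bound is at least as strong as
Theorem \ref{thm-3}(a). It is attained by every complete intersection of type
$(a,a,b)$ with $b\ge2a$, as
\[
a(a+b)(2a+b)-a(b-a)(b-2a)=6a^2b.
\]

\begin{remark}\label{rem}
In \cite[Section 3]{MNR} it is asked whether the upper bound in \eqref{eq-S}
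holds without quasi-purity. It does not. Consider
\[
I=(x_1x_2^8,\ x_2^8x_3,\ x_3x_4^{12},\ x_4^{12}x_5^{12},\ x_5^{12}x_1)
\subset K[x_1,\dots,x_5].
\]
This ideal arises from the Stanley-Reisner ideal of a pentagon by the flat
substitution that raises the variables to the powers $1,8,1,12,12$. Hence it is
Gorenstein of codimension three with $s=34$. Here $(a_i)=(9,9,13,13,24)$ and
$(b_i)=(10,21,21,25,25)$, so $d=16$, $(w_i)=(1,8,8,1)$, and
$(q_i)=(676,64,64,676)$. Formula \eqref{eq-key} gives $e=1368$, whereas
$\frac16M_1m_2m_3=1360$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} M. Boij and J. S\"oderberg, \emph{Graded Betti numbers of
Cohen-Macaulay modules and the multiplicity conjecture}, J. London Math. Soc.
(2) \textbf{78} (2008), 85--106.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite
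free resolutions, and some structure theorems for ideals of codimension 3},
Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{D} S. Diesel, \emph{Irreducibility and dimension theorems for families
of height 3 Gorenstein algebras}, Pacific J. Math. \textbf{172} (1996),
365--397.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded
modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22}
(2009), 859--888.

\bibitem{EKS} S. El Khoury, M. Kummini, and H. Srinivasan, \emph{Bounds for the
multiplicity of Gorenstein algebras}, Proc. Amer. Math. Soc. \textbf{143}
(2015), 121--128.

\bibitem{HS} J. Herzog and H. Srinivasan, \emph{Bounds for multiplicities},
Trans. Amer. Math. Soc. \textbf{350} (1998), 2879--2902.

\bibitem{HTV} J. Herzog, N. V. Trung, and G. Valla, \emph{On hyperplane sections
of reduced irreducible varieties of low codimension}, J. Math. Kyoto Univ.
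\textbf{34} (1994), 47--72.

\bibitem{HM} C. Huneke and M. Miller, \emph{A note on the multiplicity of
Cohen-Macaulay algebras with pure resolutions}, Canad. J. Math. \textbf{37}
(1985), 1149--1162.

\bibitem{MNR} J. Migliore, U. Nagel, and T. R\"omer, \emph{The multiplicity
conjecture in low codimensions}, Math. Res. Lett. \textbf{12} (2005), 731--747;
arXiv:math/0410497.

\bibitem{MNZ} J. Migliore, U. Nagel, and F. Zanello, \emph{An improved
multiplicity conjecture for codimension 3 Gorenstein algebras}, Comm. Algebra
\textbf{36} (2008), 112--119.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Syzygies et multiplicit\'es},
C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 1421--1424.

\bibitem{SS} S. Seo and H. Srinivasan, \emph{Multiplicity of codimension three
almost complete intersections}, arXiv:0712.0818.

\bibitem{S} H. Srinivasan, \emph{A note on the multiplicities of Gorenstein
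algebras}, J. Algebra \textbf{208} (1998), 425--443.

\end{thebibliography}

\end{document}
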